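\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[An asymptotically sharp bound on strength]{An asymptotically sharp bound on the strength\\ of polynomials and tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bik, Draisma and Eggermont showed that a functorial Zariski-closed condition on forms of degree $d$ which is non-trivial in $n$ variables bounds their strength by about $n^{d-1}/(d-1)!$. For $d\geq3$ and any field of characteristic zero, we prove that the best possible bound is $n^{d-1}/d!+O(n^{d-11/10})$. The same holds for alternating tensors, and for ordinary tensors the leading term is $n^{d-1}/d$. These bounds follow from a structure theorem: up to a summand whose strength is of lower order, a tensor satisfying such a condition involves no more variables, asymptotically, than a count of parameters predicts.
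\end{abstract}

\maketitle

\section{Introduction and main theorem}

Substituting linear forms in $n$ variables into a form of degree $d$ in $m$ variables produces a family of forms with $mn$ parameters. When $mn<\binom{n+d-1}{d}$, the members of this family satisfy a non-trivial polynomial equation. Forms in arbitrarily many variables can also have this property, for instance short sums of products. Bik, Draisma and Eggermont \cite{BDE} proved that every form with this property has strength bounded in terms of $d$ and $n$.

Here we show that, in characteristic zero, these two mechanisms are essentially the only ones. Every form with this property is the sum of a form in at most $(1+o(1))\binom{n+d-1}{d}/n$ variables and a form whose strength is negligible compared to that number. This determines the best possible bound in the theorem of \cite{BDE} up to a power-saving error. We treat polynomials in full, and then give the changes needed for alternating and ordinary tensors.

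\subsection{Strength of homogeneous polynomials}
Throughout, $K$ is a field of characteristic zero, vector spaces are finite-dimensional, and $d\geq3$ is an integer. All constants, including those implied by $O(\cdot)$, depend on $d$ only. The \emph{strength} $S(q)$ of $q\in S^dV$ is the least $k$ such that
\[ q=r_1s_1+\cdots+r_ks_k \]
with $r_i\in S^{e_i}V$, $s_i\in S^{d-e_i}V$ and $0<e_i<d$; see \cite{Schmidt,AH}. The factors are required to be defined over $K$. Strength is subadditive, and $S(q)\leq\dim V$.

\subsection{Closed subsets of $S^d$}
A \emph{closed subset} $X$ of $S^d$ consists of Zariski-closed sets $X(V)\subseteq S^dV$, one for each $V$, with $(S^d\phi)X(V)\subseteq X(W)$ for all linear maps $\phi:V\to W$. For $n\geq1$, let $N(S^d,n)$ be the supremum of $S(q)$ over all closed subsets $X$ with $X(K^n)\neq S^dK^n$, all $V$, and all $q\in X(V)$. The main theorem of \cite{BDE} says that this is finite, and its proof gives
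\begin{equation}\label{eq:Old}
N(S^d,n)\leq n+\sum_{i=1}^{\lfloor d/2\rfloor}\dim S^{d-i}K^n=\frac{n^{d-1}}{(d-1)!}+O(n^{d-2}).
\end{equation}

\subsection{Examples}
The strength of a general form over an algebraically closed field is known exactly \cite{BBOV}. The following rough estimate suffices for us, and its proof carries over to other tensors.

\begin{lm}\label{lm:General}
For every $m$ there is a $q\in S^dK^m$ with $S(q)\geq m-O(\sqrt m)$.
\end{lm}

\begin{proof}
Let $1\leq l\leq m$, and suppose that $S(q)\leq m-l$ over the algebraic closure $\ol K$. In a shortest decomposition, pick a linear factor from each term that has one, and let $W$ be a subspace of dimension $m-l$ containing these. The image of $q$ in $S^d(\ol K^m/W)$ is a sum of at most $m$ products of two factors of degree at most $d-2$, so it lies in a set of dimension $O(ml^{d-2})$. The choice of $W$ involves at most $ml$ parameters. Hence all such $q$ lie in a subvariety of codimension at least $\dim S^dK^l-O(ml^{d-2})$. This is positive once $l$ exceeds a suitable multiple of $\sqrt m$, and then some $K$-point lies outside the subvariety.
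\end{proof}

\begin{ex}\label{ex:Few}
Let $m$ be the largest integer with $mn<\dim S^dK^n$, take $q$ as in Lemma~\ref{lm:General}, and let $X(V)$ be the closure of $\{(S^d\phi)q\mid\phi\in\Hom(K^m,V)\}$. Then $X$ is a closed subset of $S^d$, and $X(K^n)\neq S^dK^n$ by a count of parameters. Therefore $N(S^d,n)\geq n^{d-1}/d!-O(n^{d-2})$. \hfill$\clubsuit$
\end{ex}

\begin{ex}\label{ex:Product}
The forms with a linear factor constitute a closed subset $X$ with $X(K^3)\neq S^dK^3$. They have strength at most $1$, but the number of variables needed to write them is unbounded. \hfill$\clubsuit$
\end{ex}

\subsection{Main theorem for polynomials}

\begin{thm}\label{thm:Poly}
Let $X$ be a closed subset of $S^d$ with $X(K^n)\neq S^dK^n$. Then for every $V$ and every $q\in X(V)$ there are a subspace $W\subseteq V$ and a form $q'\in S^dW$ such that
\[ \dim W\leq\frac{n^{d-1}}{d!}+O(n^{d-11/10})\qquad\text{and}\qquad S(q-q')=O(n^{d-11/10}). \]
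Consequently,
\[ N(S^d,n)=\frac{n^{d-1}}{d!}+O(n^{d-11/10}). \]
\end{thm}

This gains a factor $d$ over \eqref{eq:Old}. Example~\ref{ex:Product} shows that one cannot ask for $q=q'$. The hypothesis $d\geq3$ is also needed: the real quadric $x_1^2+\cdots+x_{n-1}^2$ has strength $n-1$, and all its specialisations to $n$ variables are degenerate. Applying the theorem to the closed subset generated by a single form gives the following.

\begin{cor}
There is a constant $c$ such that, for all $q\in S^dV$ with $S(q)>n^{d-1}/d!+cn^{d-11/10}$, the set $\{(S^d\phi)q\mid\phi\in\Hom(V,K^n)\}$ is dense in $S^dK^n$. \hfill$\square$
\end{cor}

\subsection{Strength of tensors and alternating tensors}
Strength in $\Wedge^dV$, closed subsets of $\Wedge^d$, and the number $N(\Wedge^d,n)$ are defined as above, with wedge products in place of products. Here we assume $n\geq d$.

Write $[d]=\{1,\ldots,d\}$ and $T^d(V_1,\ldots,V_d)=V_1\otimes\cdots\otimes V_d$. For $J\subseteq[d]$ put $V_J:=\bigotimes_{j\in J}V_j$ and $J^c:=[d]\setminus J$. The strength, or partition rank, of $q\in V_{[d]}$ is the least number of tensors $r\otimes s$ that add up to $q$, where $r\in V_J$, $s\in V_{J^c}$, and the set $\emptyset\neq J\subsetneq[d]$ may vary from term to term. A closed subset of $T^d$ is a family of closed sets $X(V_1,\ldots,V_d)\subseteq V_{[d]}$ preserved by $d$-tuples of linear maps. We define $N(T^d,n)$ using those $X$ for which $X(K^n,\ldots,K^n)\neq(K^n)^{\otimes d}$.

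\subsection{Main theorem for tensors and alternating tensors}

\begin{thm}\label{thm:Alt}
Theorem~\ref{thm:Poly} holds with $\Wedge^d$ in place of $S^d$. In particular,
\[ N(\Wedge^d,n)=\frac{n^{d-1}}{d!}+O(n^{d-11/10}). \]
\end{thm}

\begin{thm}\label{thm:Tensor}
Let $X$ be a closed subset of $T^d$ with $X(K^n,\ldots,K^n)\neq(K^n)^{\otimes d}$. Then for every $q\in X(V_1,\ldots,V_d)$ there are subspaces $W_i\subseteq V_i$ and a tensor $q'\in W_1\otimes\cdots\otimes W_d$ such that
\[ \sum_{i=1}^d\dim W_i\leq n^{d-1}+O(n^{d-11/10})\qquad\text{and}\qquad S(q-q')=O(n^{d-11/10}). \]
Consequently,
\[ N(T^d,n)=\frac{n^{d-1}}{d}+O(n^{d-11/10}). \]
\end{thm}

The corresponding bounds in \cite{BDE} have leading terms $n^{d-1}/(d-1)!$ and $(d-1)n^{d-1}$.

\begin{re}
The theorems of \cite{BDE} also cover infinite perfect fields of characteristic greater than $d$, and of any characteristic in the case of $T^d$. Our proof uses Hermitian inner products, and we do not know the optimal leading terms in positive characteristic. We also do not determine the true order of the error term.
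\end{re}

\subsection{Relation to previous work}
The theorem of \cite{BDE} extends a result on cubics \cite{DES}, using the method of \cite{Draisma}. It was later strengthened to \emph{universality}: over suitable fields, a tensor of high enough strength specialises to every tensor of a given format. This is due to Kazhdan and Ziegler \cite{KZ} for polynomials, and to Bik, Danelon, Draisma and Eggermont \cite{BDDE} for polynomial functors. Lampert and Ziegler \cite{LZ} give an effective version. Universality is a stronger conclusion than density, and we make no claim about its threshold. In \cite{BDLZ}, the argument of \cite{BDE} is extended to tuples of tensors and to finite fields. None of these papers lowers the leading term of \eqref{eq:Old}. For nonsingular complex forms, Starr \cite{Starr} proved density of the specialisations when there are at least $\binom{n+d-2}{d-1}+n-1$ variables, a number with the same leading term as \eqref{eq:Old}. He suggested that the count of parameters might give the correct bound in that setting.

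Several of our tools are borrowed. Expanding an equation at a shifted point is the key step in \cite{BDE,Draisma}. Lemma~\ref{lm:Height}(b) goes back to Schmidt \cite{Schmidt} and is essentially in \cite{CM,KLP}. Lemmas~\ref{lm:Height}(a) and~\ref{lm:Descent} adapt the arguments on rational points and interpolation used for the stability of ranks under field extensions \cite{CY24,MZ,CY26}. The minimisation in Lemma~\ref{lm:Scaling} is a variant of that of Kempf and Ness \cite{KN}, close to its use for the $G$-stable rank \cite{Derksen}. What we add is a bound on the number of syzygies among multilinear forms, and a way to turn that bound into a lower bound for the rank of the derivative of $\phi\mapsto(S^d\phi)q$.

\subsection{Organisation}
Section~\ref{sec:Forms} contains four lemmas on multilinear forms. Theorem~\ref{thm:Poly} is proved in Section~\ref{sec:Poly}, Theorem~\ref{thm:Alt} in Section~\ref{sec:Alt}, and Theorem~\ref{thm:Tensor} in Section~\ref{sec:Tensor}. Apart from standard algebraic geometry, the proofs are self-contained.

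\section{Multilinear forms}\label{sec:Forms}

Let $V_1,\ldots,V_d$ be vector spaces, and put $E_j:=V_j^*$ and $I:=\{2,\ldots,d\}$. We regard elements of $V_J$ as multilinear forms in vectors $y_j\in E_j$, $j\in J$. For a power series $g$ in $y=(y_1,\ldots,y_d)$, its \emph{$J$-component} $g_J\in V_J$ is the part of degree $1$ in each $y_j$ with $j\in J$ and of degree $0$ in the other $y_j$. Thus
\[ (gh)_J=\sum_{J'\subseteq J}g_{J'}\otimes h_{J\setminus J'}. \]
For $f\in V_{[d]}$ and $s\in E_1$, let $f(s)\in V_I$ be the result of substituting $y_1=s$. For a subspace $F\subseteq E_1$ we then have the subspace $f(F)\subseteq V_I$ and the restricted tensor $f|_F\in F^*\otimes V_I$.

\subsection{Height}
The dimension of a subset of a vector space means the dimension of its Zariski closure. We will often use the following consequence of the theorem on fibre dimensions.
\begin{itemize}
\item[(F)] If $Z\subseteq K^a\times K^b$ has a non-empty fibre of dimension at least $e$ over each point of a non-empty set $Z'\subseteq K^a$, then $\dim Z\geq\dim Z'+e$.
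\end{itemize}
The \emph{height} $\hgt Q$ of a subspace $Q\subseteq V_J$ is the codimension of its zero set in $\prod_{j\in J}E_j$. Over $\CC$ this is the geometric rank of \cite{KMZ}, and there
\[ \hgt(Q+Q')\leq\hgt Q+\hgt Q', \]
because all components of both zero sets pass through the origin.

\begin{lm}\label{lm:Height}
\begin{itemize}
\item[(a)] The common zero set of $e$ forms, each lying in some $V_J$ with $J\neq\emptyset$, has codimension at most $e$.
\item[(b)] For $f\in V_{[d]}$ and a subspace $F\subseteq E_1$ we have $S(f|_F)\leq2^{d-1}\hgt f(F)$.
\end{itemize}
\end{lm}

\begin{proof}
For (a), choose $y_1,y_2,\ldots$ in turn. A form in $V_J$ imposes one homogeneous linear condition on $y_{\max J}$. Now apply (F).

For (b), put $c:=\hgt f(F)$, and take a component of codimension $c$ of the closure of the zero set of $f(F)$. Its $K$-points are dense, so it has a smooth $K$-point $y^0$. Near $y^0$ its ideal has $c$ generators $g_1,\ldots,g_c$, which we write as polynomials in the displacement $y$ from $y^0$. Hence
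\[ f(s)(y^0+y)=\sum_{l=1}^cg_l(y)h_l(s,y)\qquad(s\in F) \]
for power series $h_l$ over $K$, which can be taken linear in $s$. The $I$-component of the left-hand side is $f(s)$. As $g_l(0)=0$, the $I$-component of the right-hand side is the sum of the products $(g_l)_J\otimes h_l(s,\cdot)_{I\setminus J}$ over $l\leq c$ and $\emptyset\neq J\subseteq I$.
\end{proof}

\subsection{Descent}
The next lemma brings a subspace down to the ground field while losing almost nothing in its codimension.

\begin{lm}\label{lm:Descent}
Let $K\subseteq\CC$, $f\in V_{[d]}$ and $0<\eps<1$. Suppose that a complex subspace $F\subseteq E_1\otimes_K\CC$ has codimension $m$, and that $\hgt f(F)\leq c$ over $\CC$. Then there is a $K$-subspace $F_0\subseteq E_1$ of codimension at most $m/(1-\eps)$ such that $S(f|_{F_0})=O(c/\eps)$ over $K$.
\end{lm}

\begin{proof}
By Lemma~\ref{lm:Height}(b), over $\CC$ we can write
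\[ f=\sum_{i=1}^mv_i\otimes v_i'+\sum_{l=1}^eg_l\otimes g_l', \]
where $e=O(c)$, $v_i\in V_1$, and $g_l\in V_{J_l}$ with $\emptyset\neq J_l\subseteq I$. By the Nullstellensatz, such an expression also exists over a finite extension $K(\theta)$, say of degree $\ell$. Put
\[ b:=\lceil\eps\ell/d\rceil,\qquad a:=\ell-(d-1)(b-1)\geq(1-\eps)\ell. \]
Consider polynomials $y_1(\tau)\in E_1[\tau]$ of degree less than $a$, and $y_j(\tau)\in E_j[\tau]$ of degree less than $b$ for $j\in I$. The $y_1$ for which all $v_i$ vanish at $y_1(\theta)$ form a $K$-subspace $\mathcal F$ of codimension at most $\ell m$. The tuples $(y_j)_{j\in I}$ for which all $g_l$ vanish at $(y_j(\theta))_j$ form a set $\mathcal Y$ cut out by $\ell e$ multilinear forms over $K$. So $\codim\mathcal Y\leq\ell e$ by Lemma~\ref{lm:Height}(a). On $\mathcal F\times\mathcal Y$, the polynomial $f(y_1(\tau),\ldots,y_d(\tau))\in K[\tau]$ has degree less than $\ell$ and vanishes at $\theta$. Hence it is zero.

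For $\alpha\in K$, let $\mathcal F(\alpha)$ and $\mathcal Y(\alpha)$ be the images of these sets under evaluation at $\alpha$. Then $f$ vanishes on $\mathcal F(\alpha)\times\mathcal Y(\alpha)$. By interpolation, the codimensions of $\mathcal F(\alpha)$ at any $a$ distinct points add up to at most $\ell m$. Likewise, those of $\mathcal Y(\alpha)$ at any $b$ distinct points add up to at most $\ell e$. So all but finitely many $\alpha$ satisfy
\[ \codim\mathcal F(\alpha)\leq\frac{\ell m}{a}\leq\frac m{1-\eps}\qquad\text{and}\qquad\codim\mathcal Y(\alpha)\leq\frac{\ell e}b\leq\frac{de}\eps. \]
Take $F_0:=\mathcal F(\alpha)$ for such an $\alpha$, and apply Lemma~\ref{lm:Height}(b) over $K$.
\end{proof}

\subsection{Scaling}
For the rest of this section, $K=\CC$. We show that bilinear forms have few linear syzygies once a few variables have been set to zero. For a triple $L=(L_1,L_2,L_3)$ of subspaces $L_i\subseteq V_i$, put $|L|:=\sum_i\dim L_i$.

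\begin{lm}\label{lm:Scaling}
Let $B_{ij}\subseteq V_i\otimes V_j$, for $1\leq i<j\leq3$, be subspaces of total dimension at most $M$, and let $k>0$. Then there is a triple $L$ with $|L|\leq M/k$ such that, with bars denoting reduction modulo $L$, the kernel of the sum map
\[ (\ol B_{23}\otimes\ol V_1)\oplus(\ol B_{13}\otimes\ol V_2)\oplus(\ol B_{12}\otimes\ol V_3)\longrightarrow\ol V_1\otimes\ol V_2\otimes\ol V_3 \]
has dimension at most $6kM$.
\end{lm}

\begin{proof}
Put $B:=\bigoplus_{i<j}B_{ij}$ and $\langle L\rangle:=\bigoplus_{i<j}(L_i\otimes V_j+V_i\otimes L_j)$. Choose $L$ maximising $\dim(B\cap\langle L\rangle)-k|L|$. The maximum is non-negative, so $|L|\leq M/k$. We reduce modulo $L$ and drop the bars. By maximality we now have
\begin{equation}\label{eq:Stable}
\dim(B\cap\langle L'\rangle)\leq k|L'|\qquad\text{for all triples }L'.
\end{equation}
We may assume $B\neq0$. Fix Hermitian inner products on the $V_i$, and let $\omega$ be the wedge product of a basis of $B$. By a \emph{contraction} we mean a $g\in\prod_{i=1}^3\GL(V_i)$ all of whose singular values are at most $1$. We claim that there is a $\delta>0$ such that
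\begin{equation}\label{eq:Coercive}
\|g\omega\|\geq\delta\,|\det g|^{2k}\qquad\text{for all contractions }g.
\end{equation}

Consider an ordered orthonormal basis $v_1,\ldots,v_r$ of $V_1\oplus V_2\oplus V_3$ in which each vector lies in one of the summands. The monomials $v_av_b$, with $a<b$ and $v_a,v_b$ in different summands, form an orthonormal basis of $\bigoplus_{i<j}V_i\otimes V_j$. Call a set of $\dim B$ monomials \emph{admissible} if, for each $c$, at most $kc$ of them have $a\leq c$. Order the monomials by increasing $a$, and take those that occur as the last monomial of some nonzero element of $B$. This set indexes a nonzero Pl\"ucker coordinate of $\omega$. It is admissible, by \eqref{eq:Stable} applied to the span of $v_1,\ldots,v_c$. The bases under consideration form a compact set. So there is a $\delta>0$ such that, in each of them, some admissible Pl\"ucker coordinate has absolute value at least $\delta$.

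By polar decomposition, in \eqref{eq:Coercive} we may assume that $gv_a=e^{-\tau_a}v_a$ for such a basis, with $\tau_1\geq\cdots\geq\tau_r\geq0$. Then $g$ multiplies $v_av_b$ by at least $e^{-2\tau_a}$. If an admissible set has $n_a$ monomials with first index $a$, then $\sum_an_a\tau_a\leq k\sum_a\tau_a$ by summation by parts. This proves \eqref{eq:Coercive}.

It follows that $\|g\omega\|/|\det g|^{3k}$ tends to infinity as $\det g\to0$, and so attains a minimum on the set of contractions. Replace $B$ by $gB$ for a minimiser $g$; this does not change the dimension of the kernel. Let $P_{ij}=P_{ji}$ be the orthogonal projection onto $B_{ij}$, and let $\mu_{ij}$ be its partial trace over $V_j$, a positive semidefinite operator on $V_i$. Put $\mu_i:=\mu_{ij}+\mu_{il}$, where $\{i,j,l\}=\{1,2,3\}$. If $H$ is positive semidefinite on $V_i$, then $e^{-\tau H}g$ is a contraction for all $\tau\geq0$. Taking the logarithmic derivative at $\tau=0$ gives $-\tr(H\mu_i)+3k\tr H\geq0$. Hence all eigenvalues of $\mu_i$ are at most $3k$.

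The sum map $\alpha$ is an isometry on each summand. So $\alpha^*\alpha=1+\Gamma$, where the Hermitian operator $\Gamma$ has zero diagonal blocks, and its other blocks are the orthogonal projections between the three summands inside $V_1\otimes V_2\otimes V_3$. The kernel of $\alpha$ is the $(-1)$-eigenspace of $\Gamma$. Letting the $P_{ij}$ act on $V_1\otimes V_2\otimes V_3$, we obtain
\begin{align*}
\dim\ker\alpha\leq\tr\Gamma^2&=2\sum_i\tr(P_{ij}P_{il})=2\sum_i\tr(\mu_{ij}\mu_{il})\\
&\leq\sum_i\tr\mu_i^2\leq3k\sum_i\tr\mu_i=6k\dim B.\qedhere
\end{align*}
\end{proof}

\subsection{Syzygies}
Let subspaces $A_J\subseteq V_J$ be given for all non-empty $J\subseteq[d]$. A \emph{syzygy} is a tuple $(z_J)_J$ with $z_J\in A_J\otimes V_{J^c}$ and $\sum_Jz_J=0$ in $V_{[d]}$. Put $I':=\{4,\ldots,d\}$. For $w\in\prod_{j\in I'}E_j$, let $A_J(w)\subseteq V_{J\setminus I'}$ be the result of substituting $y_j=w_j$ for $j\in J\cap I'$, and similarly for other spaces and forms. If $d=3$, then there is exactly one $w$, the empty tuple.

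\begin{lm}\label{lm:Syzygies}
Suppose that $\dim A_J\leq M$ for all $J$, and that $\dim A_J\leq R$ whenever $|J|\leq d-2$. Let $k\geq1$, and let $w$ satisfy $A_J(w)=0$ for all $\emptyset\neq J\subseteq I'$. Then there are subspaces $L_w\subseteq V_1$ and $Q_w\subseteq A_I$ such that
\begin{itemize}
\item[(a)] $L_w$ contains $\sum_{J\subseteq I'}A_{\{1\}\cup J}(w)$ as a subspace of codimension $O(M/k)$;
\item[(b)] $\hgt Q_w(w)=O(R+M/k)$; and
\item[(c)] the images in $(V_1/L_w)\otimes(A_I/Q_w)$ of the components $z_I$ of all syzygies form a space of dimension $O(kM)$.
\end{itemize}
\end{lm}

\begin{proof}
For $\emptyset\neq T\subseteq\{1,2,3\}$, let $B_T\subseteq V_T$ be the sum of the $A_J(w)$ with $J\setminus I'=T$. Let $B'\subseteq B_{23}$ be the same sum for $T=\{2,3\}$ with the term $J=I$ omitted. All these spaces have dimension $O(M)$, and $B_1,B_2,B_3,B'$ have dimension $O(R)$.

Apply Lemma~\ref{lm:Scaling} to the spaces $V_i/B_i$ and the images of the $B_{ij}$. This gives subspaces $L_i\supseteq B_i$ with $\dim L_i/B_i=O(M/k)$. We use bars for reduction modulo these. Put $L_w:=L_1$, so that (a) holds, and let $Q_w$ be the kernel of the map $A_I\to\ol B_{23}/\ol{B'}$ given by substituting $w$. Then $Q_w(w)\subseteq L_2\otimes V_3+V_2\otimes L_3+B'$, which gives (b).

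In a syzygy, substitute $w$, reduce modulo the $L_i$, and group the terms according to $T$. The terms with $|T|\leq1$ vanish. So the terms with $|T|=2$ form a triple $(\zeta_{23},\zeta_{13},\zeta_{12})$ that the sum map of Lemma~\ref{lm:Scaling} sends into $\ol B_{123}$. Such triples form a space of dimension $O(kM)+O(M)$. Finally, $\zeta_{23}$ is congruent to $\ol{z_I(w)}$ modulo $\ol V_1\otimes\ol{B'}$, so it determines the image of $z_I$ in $\ol V_1\otimes(A_I/Q_w)$. This proves (c).
\end{proof}

\section{Proof for polynomials}\label{sec:Poly}

Until \ref{ssec:Conclusion} we work over $\CC$. Fix $q\in S^dV$ and put $E:=V^*$. Let $f\in V^{\otimes d}$ be the image of $q$ under the map $v_1\cdots v_d\mapsto\sum_\pi v_{\pi(1)}\otimes\cdots\otimes v_{\pi(d)}$, where $\pi$ runs over all permutations. We use the notation of Section~\ref{sec:Forms} with all $V_j$ equal to $V$. For each vector space $U$, define
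\[ \rho_U:\Hom(V,U)=E\otimes U\to S^dU,\qquad\phi\mapsto(S^d\phi)q. \]
We assume that $\rho_{\CC^n}$ is not dominant, and that $n$ is large in terms of $d$. Then $\rho_U$ is not dominant whenever $\dim U\geq n$. Put
\[ M:=n^{d-1},\qquad\eps:=n^{-1/10},\qquad\gamma:=1/d!. \]
Our aim is the following.

\begin{prop}\label{prop:Main}
There is a subspace $F\subseteq E$ with $\codim F\leq\gamma M+O(\eps M)$ and $\hgt f(F)=O(\eps^2M)$.
\end{prop}

We think of $\phi$ as a tuple of vectors in $E$ and treat these in blocks. We will show that, on a subvariety of small codimension, each vector of a block contributes almost $\codim F$ to the rank of the derivative of $\rho_U$, for some $F$ with $f(F)$ of small height. These contributions cannot add up to more than $\dim S^dU$.

\subsection{Derivative}\label{ssec:Derivative}
Let $D_\phi:E\otimes U\to S^dU$ be the derivative of $\rho_U$ at $\phi$. For any linear map $\pi$ defined on $U$ we have
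\begin{equation}\label{eq:Functor}
(S^d\pi)(D_\phi\sigma)=D_{\pi\phi}(\pi\sigma).
\end{equation}
Given $u_1,\ldots,u_d\in U$ and $y\in E^d$, put $\phi_y:=\phi+\sum_jy_j\otimes u_j$. Let $D_J\sigma\in V_J\otimes S^dU$ be the $J$-component of the polynomial map $y\mapsto D_{\phi_y}\sigma$. In particular, $D_\emptyset=D_\phi$. Put
\[ P_J:=\Big(\prod_{j\notin J}u_j\Big)\cdot S^{|J|}U, \]
a space of dimension at most $(\dim U)^{|J|}$. For $\sigma\in E\otimes U$ and $s\in E$ we have
\begin{align}
D_{[d]}\sigma&=0,& D_{J^c}\sigma&\in V_{J^c}\otimes P_J\quad(J\subseteq[d]),\label{eq:D1}\\
D_I(s\otimes u_1)&=f(s)\otimes u_1\cdots u_d,& D_{I\setminus J}(s\otimes u_1)&\in V_{I\setminus J}\otimes P_J\quad(J\subseteq I).\label{eq:D2}
\end{align}
By linearity it suffices to check this for $q=v_1\cdots v_d$. There it can be read off from $D_{\phi_y}\sigma=\sum_i\sigma(v_i)\prod_{l\neq i}\phi_y(v_l)$, since every occurrence of $y_j$ comes with a factor $u_j$.

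\subsection{Rigidity}
Let $U_1\subseteq U$ be vector spaces, let $U'$ be a space with basis $e_1,\ldots,e_t$, and let $R$ be a real number, where
\begin{equation}\label{eq:Range}
t\geq\eps^2n=\eps^{-8},\qquad t+d\leq\dim U\leq2n,\qquad\eps^2M\leq R\leq M.
\end{equation}
We write elements of $E\otimes(U\oplus U')$ as pairs $(\phi,x)$ with $\phi\in E\otimes U$ and $x=(x_1,\ldots,x_t)\in E^t$. Let $Z\subseteq E\otimes(U\oplus U')$ be an irreducible closed subvariety such that
\begin{itemize}
\item[(Z1)] $Z$ is stable under all endomorphisms of $U\oplus U'$ that are the identity on $U$ and map $U'$ into $U_1\oplus U'$;
\item[(Z2)] $\codim Z\leq tR$; and
\item[(Z3)] for all $(\phi,x)\in Z$ and all surjections $\pi:U\to\ol U$ with $\dim\ker\pi\leq t$, the space $D_{\pi\phi}(E\otimes\pi U_1)$ does not contain $\pi U_1\cdot S^{d-1}\ol U$.
\end{itemize}
By (Z1), the projection $Z'$ of $Z$ to $E\otimes U$ is closed, and the fibres $Z_\phi\subseteq E^t$ over $\phi\in Z'$ are cones. Define
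\[ \Sigma(\phi,x):=\{s\in E^t\mid D_{(\phi,x)}(\sigma,s)=0\text{ for some }\sigma\in E\otimes U_1\}. \]

\begin{prop}\label{prop:Rigid}
There is a constant $C\geq1$ with the following property. For general $\phi\in Z'$ and every irreducible closed cone $\cC\subseteq Z_\phi$, there are an irreducible closed cone $\cC'\subseteq\cC$ and a subspace $F\subseteq E$ such that
\begin{itemize}
\item[(a)] $\dim\cC'\geq\dim\cC-Ct\eps^3M$;
\item[(b)] $\hgt f(F)\leq CR$; and
\item[(c)] for all $x\in\cC'$, the image of $\Sigma(\phi,x)$ in $(E/F)^t$ has dimension at most $Ct\eps M$.
\end{itemize}
\end{prop}

The proof occupies the next four subsections.

\subsection{Projecting}\label{ssec:Projecting}
By (Z3) and linear algebra over the function field of $Z'$, there is a polynomial map $\lambda:E\otimes U\to(S^dU)^*$ such that $\lambda(\phi)$ annihilates $D_\phi(E\otimes U_1)$ for all $\phi\in Z'$, but does not annihilate $U_1\cdot S^{d-1}U$ for general $\phi\in Z'$. Choose linearly independent vectors $u_1\in U_1$ and $u_2,\ldots,u_d\in U$ such that $\langle\lambda(\phi),u_1\cdots u_d\rangle\neq0$ for general $\phi\in Z'$.

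Now replace $U$ by $U/\langle u_1,\ldots,u_d\rangle$, $U_1$ by its image and $Z$ by the closure of its image, and repeat. By (Z3), we can do so $\lfloor t/d\rfloor+1$ times. The codimensions of the successive varieties decrease weakly, starting from at most $tR$. So at some step the codimension drops by at most $dR$.

It suffices to prove Proposition~\ref{prop:Rigid} for the quotient $\pi:U\to\ol U$ reached just before that step. Indeed, if $\phi$ is general then so is $\pi\phi$, the fibre over $\pi\phi$ contains $Z_\phi$, and $\Sigma(\phi,x)\subseteq\Sigma(\pi\phi,x)$ by \eqref{eq:Functor}. Condition (Z1) passes to the quotient. We will not need (Z2), (Z3) or the lower bound on $\dim U$ again. So we rename the quotient $U$, and keep the $\lambda$ and $u_j$ chosen for it.

For $(\phi,x)\in Z$, consider the subvarieties
\[ Y_{\phi,x}:=\{y\in E^d\mid(\phi_y,x)\in Z\}\ \subseteq\ Y_\phi:=\{y\in E^d\mid\phi_y\in Z'\}. \]
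They are fibres of the projections of $Z$ and $Z'$ along $\langle u_1,\ldots,u_d\rangle$. By generic smoothness and our choice of step, for general $(\phi,x)\in Z$ both are smooth at $0$, of codimension at most $dR$ there. We fix $\phi\in Z'$ so general that
\begin{itemize}
\item $\kappa:=\langle\lambda(\phi),u_1\cdots u_d\rangle$ is nonzero;
\item $Y_\phi$ is smooth of codimension at most $dR$ at $0$; and
\item so is $Y_{\phi,x}$, for all $x$ in a dense subset of $Z_\phi$.
\end{itemize}
The last condition can be met because a dense open subset of the irreducible variety $Z$ is dense in the general fibre of $Z\to Z'$.

\subsection{Expanding}\label{ssec:Expanding}
Choose at most $dR$ polynomials $g_l$ that vanish on $Y_\phi$ and generate its ideal near $0$. For $\sigma\in E\otimes U_1$, the polynomial $\langle\lambda(\phi_y),D_{\phi_y}\sigma\rangle$ vanishes on $Y_\phi$. Hence
\begin{equation}\label{eq:Key}
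\langle\lambda(\phi_y),D_{\phi_y}\sigma\rangle=\sum_lg_l(y)h_l(\sigma,y)
\end{equation}
for power series $h_l$ in $y$, which we choose linear in $\sigma$. Let $\lambda_J\in V_J\otimes(S^dU)^*$ be the $J$-component of $\lambda(\phi_y)$. For non-empty $J$, define subspaces of $V_J$ by
\[ G_J:=\sum_l\CC\,(g_l)_J,\qquad\Lambda_J:=\begin{cases}\langle\lambda_J,P_J\rangle&\text{if }J\neq[d],\\0&\text{if }J=[d],\end{cases}\qquad A_J:=G_J+\Lambda_J. \]
We have $\dim G_J=O(R)$ and $\dim\Lambda_J=O(n^{|J|})$. Since $n^{d-2}=\eps^{10}M\leq R$, all $A_J$ have dimension $O(M)$, and those with $|J|\leq d-2$ have dimension $O(R)$. In particular,
\[ Q_0:=G_I+\sum_{\emptyset\neq J\subsetneq I}A_J\otimes V_{I\setminus J}\ \subseteq V_I \]
has height $O(R)$.

\begin{lm}\label{lm:Expand}
There is a linear map $\sigma\mapsto z(\sigma)$ from $(E\otimes U_1)\cap\ker D_\phi$ to the space of syzygies of the $A_J$ with the following property. If $\sigma\in E\otimes U_1$ and $x,s\in E^t$ satisfy $D_{(\phi,x)}(\sigma,s)=0$, then $D_\phi\sigma=0$ and
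\[ z_I(\sigma)(x_b)\equiv\kappa f(s_b)\pmod{Q_0}\qquad\text{for }b=1,\ldots,t. \]
\end{lm}

\begin{proof}
Put
\[ z_J(\sigma):=\langle\lambda_J,D_{J^c}\sigma\rangle-\sum_l(g_l)_J\otimes h_l(\sigma,\cdot)_{J^c}. \]
The $[d]$-component of \eqref{eq:Key} says that $\sum_{J\subseteq[d]}z_J(\sigma)=0$. By \eqref{eq:D1} and $g_l(0)=0$, we have $z_\emptyset(\sigma)=0$. For non-empty $J$ we have $z_J(\sigma)\in A_J\otimes V_{J^c}$: this follows from \eqref{eq:D1} if $J\neq[d]$, and from $D_\phi\sigma=0$ if $J=[d]$. So $z(\sigma)$ is a syzygy.

Now suppose that $D_{(\phi,x)}(\sigma,s)=0$. Apply \eqref{eq:Functor} to the map $U\oplus U'\to U$ that fixes $U$, sends $e_b$ to $\tau u_1$, and kills the other basis vectors of $U'$. This gives
\[ D_{\phi+\tau x_b\otimes u_1}(\sigma+\tau s_b\otimes u_1)=0\qquad\text{for all }\tau\in\CC. \]
The constant term gives $D_\phi\sigma=0$, and the linear term gives $(D_{\{1\}}\sigma)(x_b)=-D_\phi(s_b\otimes u_1)$. Hence
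\[ z_I(\sigma)(x_b)\equiv-\langle\lambda_I,D_\phi(s_b\otimes u_1)\rangle\pmod{G_I}. \]
Since $u_1\in U_1$, we may also use \eqref{eq:Key} with $s_b\otimes u_1$ in place of $\sigma$. By \eqref{eq:D2}, its $I$-component gives
\[ \langle\lambda_I,D_\phi(s_b\otimes u_1)\rangle+\kappa f(s_b)\in Q_0. \]
The two statements together prove the lemma.
\end{proof}

\subsection{Compatible points}
To combine Lemmas~\ref{lm:Syzygies} and~\ref{lm:Expand}, we need all $x_b$ to annihilate $L_w$. The part of $L_w$ that comes from the $g_l$ could impose $O(tR)$ conditions on $x$, which is too many. We use (Z1) to avoid this cost.

For $x\in Z_\phi$, let $\cW_x$ be the set of $w\in E^{d-3}$ such that
\begin{align*}
A_J(w)&=0\quad\text{for all }\emptyset\neq J\subseteq I',\\
G_{\{1\}\cup J}(x_b,w)&=0\quad\text{for all }J\subseteq I'\text{ and }b=1,\ldots,t.
\end{align*}

\begin{lm}\label{lm:Compatible}
For every $x\in Z_\phi$, the set $\cW_x$ is non-empty and of codimension $O(R)$.
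\end{lm}

\begin{proof}
First take $x$ in the dense subset from \ref{ssec:Projecting}. Then the ideal of $Y_{\phi,x}$ near $0$ is generated by at most $dR$ polynomials $\tilde g_i$, which vanish at $0$. If $y\in Y_{\phi,x}$, then $(\phi_y+\tau x_b\otimes u_1,x)\in Z$ by (Z1), so $y+\tau(x_b,0,\ldots,0)\in Y_\phi$ for all $\tau$. Hence the derivative of $g_l$ in the direction $(x_b,0,\ldots,0)$ vanishes on $Y_{\phi,x}$. It therefore lies in the ideal that the $\tilde g_i$ generate in the power series ring.

For $J\subseteq I'$, the $J$-component of this derivative is $(g_l)_{\{1\}\cup J}(x_b,\cdot)$. So this form vanishes at every $w$ at which all $(\tilde g_i)_{J'}$ with $\emptyset\neq J'\subseteq I'$ vanish. Thus $\cW_x$ contains the common zero set of $O(R)$ multilinear forms of positive degree. In particular it contains $0$ and has codimension $O(R)$.

By continuity, $0\in\cW_x$ for all $x\in Z_\phi$. The local dimension of $\cW_x$ at $0$ is upper semicontinuous in $x$, so the bound extends to all of $Z_\phi$.
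\end{proof}

\subsection{Specialising}

\begin{proof}[Proof of Proposition~\ref{prop:Rigid}]
We use Lemma~\ref{lm:Syzygies} with $k:=\eps^{-5}$. Starting from $\cC':=\cC$ and $Q:=A_I$, we shrink $\cC'$ and $Q$ in rounds.

By Lemma~\ref{lm:Compatible} and (F), the variety $\{(x,w)\mid x\in\cC',\ w\in\cW_x\}$ has a component of codimension $O(R)$ in $\cC'\times E^{d-3}$. Let $\cW$ be the projection of this component to $E^{d-3}$. Then $\cW$ has codimension $O(R)$, and for each $w\in\cW$ the cone $\{x\in\cC'\mid w\in\cW_x\}$ has codimension $O(R)$ in $\cC'$. On this cone, all $x_b$ already annihilate the spaces $G_{\{1\}\cup J}(w)$ with $J\subseteq I'$. By Lemma~\ref{lm:Syzygies}(a), making them annihilate $L_w$ takes $t\cdot O(n^{d-2}+M/k)$ further linear equations. Since $R\leq M\leq t\eps^5M$, we find that
\begin{equation}\label{eq:Cost}
\dim\big(\cC'\cap(L_w^\perp)^t\big)\geq\dim\cC'-O(t\eps^5M)\qquad\text{for all }w\in\cW.
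\end{equation}
Suppose that some $w\in\cW$ satisfies $\dim Q/(Q\cap Q_w)>\eps^2M$. Then we replace $Q$ by $Q\cap Q_w$, replace $\cC'$ by a component of $\cC'\cap(L_w^\perp)^t$ of maximal dimension, and begin a new round. Otherwise we stop.

As $\dim A_I=O(M)$, we stop after $O(\eps^{-2})$ rounds. So (a) follows from \eqref{eq:Cost}. At the end, Lemma~\ref{lm:Syzygies}(b) gives
\[ \hgt Q(w)\leq\hgt Q_w(w)+\eps^2M=O(R)\qquad\text{for all }w\in\cW, \]
and hence $\hgt Q=O(R)$ by (F). Define
\[ F:=\{s\in E\mid f(s)\in Q+Q_0\}. \]
Then (b) holds by subadditivity of height.

For (c), fix $x\in\cC'$, and consider the space of pairs $(\sigma,s)$ with $\sigma\in E\otimes U_1$ and $D_{(\phi,x)}(\sigma,s)=0$. Impose the conditions that $z_I(\sigma)$ map to zero in $(V/L_w)\otimes(A_I/Q_w)$ for each of the points $w$ chosen above. By Lemma~\ref{lm:Syzygies}(c), this defines a subspace of codimension
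\[ O(\eps^{-2}kM)=O(\eps^{-7}M)=O(t\eps M). \]
Each $x_b$ annihilates all these $L_w$, and $Q$ is the intersection of the corresponding $Q_w$ inside $A_I$. So on this subspace $z_I(\sigma)(x_b)\in Q$, and then $s_b\in F$ by Lemma~\ref{lm:Expand}. This proves (c).
\end{proof}

\subsection{Induction}\label{ssec:Induction}

\begin{proof}[Proof of Proposition~\ref{prop:Main}]
Let $C$ be as in Proposition~\ref{prop:Rigid}, and put
\[ R:=C\eps^2M,\qquad t_0:=\lceil\eps n\rceil,\qquad\nu:=n+2t_0. \]
Let $m$ be the least codimension of a subspace $F\subseteq E$ with $\hgt f(F)\leq CR$, and put $m':=m-C\eps M$. As $\nu^{d-1}=M+O(\eps M)$, it suffices to derive a contradiction from
\begin{equation}\label{eq:Assume}
m'>(1+5d\eps)\gamma\nu^{d-1}.
\end{equation}

For $0\leq a\leq\nu$, let $U_{>a}\subseteq\CC^\nu$ be spanned by the last $\nu-a$ standard basis vectors. For $\psi\in E\otimes\CC^\nu$ put $r_a(\psi):=\dim D_\psi(E\otimes U_{>a})$, and define the closed set
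\[ \Omega_a:=\{\psi\in E\otimes\CC^\nu\mid r_a(\psi)\leq\dim S^d\CC^\nu-am'\}. \]
Call $a$ \emph{good} if $\Omega_a$ is non-empty and of codimension at most $Ca\eps^3M$. Clearly $0$ is good. Suppose that $a$ is good, and that either $a=0$ or $a\geq t_0$. Put $t:=t_0$ in the first case and $t:=\lceil\eps a\rceil$ in the second. We will show that $a+t\leq\nu$ and that $a+t$ is good. This cannot go on indefinitely, and so gives the contradiction.

If $a\geq t_0$, then $\eps^{-8}\leq t\leq2\eps a$. So for $\psi\in\Omega_a$, assumption \eqref{eq:Assume} gives
\begin{equation}\label{eq:Upper}
0\leq r_a(\psi)\leq\gamma\nu^{d-1}\big(\nu-a-\tfrac52dt\big)+O(M).
\end{equation}
Since $t$ is large, it follows that $a+2t\leq\nu$. The latter also holds if $a=0$.

Let $U'$ be spanned by the standard basis vectors numbered $a+1,\ldots,a+t$, let $U$ be spanned by the others, and put $U_1:=U_{>a+t}$. Then $U_1\oplus U'=U_{>a}$, and \eqref{eq:Range} holds because $n$ is large. Let $Z$ be a component of $\Omega_a$ of maximal dimension. We check (Z1)--(Z3).

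By \eqref{eq:Functor}, $\Omega_a$ is preserved by the stabiliser of $U_{>a}$ in $\GL_\nu$. This group is connected, so it preserves $Z$, and hence so do all endomorphisms in its closure. This gives (Z1). Condition (Z2) holds because $t\geq\eps a$.

For (Z3), let $\pi:U\to\ol U$ be surjective with kernel of dimension at most $t$, so that $\dim\ol U\geq\nu-2t$. If $a=0$, then $\pi U_1=\ol U$ and $\dim\ol U\geq n$. So $\rho_{\ol U}$ is not dominant and its derivative is nowhere surjective, as required. Now let $a\geq t_0$. The space $\pi U_1\cdot S^{d-1}\ol U$ is the kernel of $S^d\ol U\to S^d(\ol U/\pi U_1)$, and $\dim\ol U/\pi U_1\leq a$. So its dimension is at least $\gamma((\nu-2t)^d-a^d)-O(M)$, which is at least
\begin{equation}\label{eq:Lower}
\gamma(\nu-a-2t)(\nu-2t)^{d-1}-O(M)\geq\gamma\nu^{d-1}(\nu-a-2dt)-O(M).
\end{equation}
On the other hand, for $\psi=(\phi,x)\in Z$ we have $\dim D_{\pi\phi}(E\otimes\pi U_1)\leq r_a(\psi)$ by \eqref{eq:Functor}. As $t$ is large, the bound in \eqref{eq:Upper} is smaller than that in \eqref{eq:Lower}. This proves (Z3).

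Apply Proposition~\ref{prop:Rigid} to a general $\phi\in Z'$ and a component $\cC$ of $Z_\phi$. The resulting $F$ has codimension at least $m$. So for $x\in\cC'$ and $\psi=(\phi,x)$ we have
\[ r_a(\psi)-r_{a+t}(\psi)=\codim_{E^t}\Sigma(\phi,x)\geq tm-Ct\eps M=tm', \]
and therefore $\psi\in\Omega_{a+t}$. Since $\dim\cC\geq\dim Z-\dim Z'$, it follows from (F) that $\dim\Omega_{a+t}\geq\dim Z-Ct\eps^3M$. Thus $a+t$ is good.
\end{proof}

\subsection{Conclusion of the proof}\label{ssec:Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:Poly}]
Let $K$ be any field of characteristic zero, and let $q\in X(V)$. The hypothesis on $X$ persists when $n$ grows. So, at the cost of enlarging the constants, we may assume that $n$ is large. The image of $\rho_{K^n}$ lies in the proper closed set $X(K^n)$, and $K$ is infinite, so the coordinates of $\rho_{K^n}$ are algebraically dependent. This property does not depend on the field containing the coefficients of $q$. We may therefore replace $K$ by the subfield that these coefficients generate, and embed it in $\CC$.

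Proposition~\ref{prop:Main} and Lemma~\ref{lm:Descent} now give a subspace $F_0\subseteq V^*$ with
\[ \codim F_0\leq\gamma M+O(\eps M)\qquad\text{and}\qquad S(f|_{F_0})=O(\eps M), \]
all over $K$. Put $W:=F_0^\perp\subseteq V$, let $p:V\to W$ be a projection, and put $q':=(S^dp)q$. We have
\[ f-p^{\otimes d}f=\sum_{i=1}^d\big(p^{\otimes(i-1)}\otimes(1-p)\otimes1^{\otimes(d-i)}\big)f. \]
The map $1-p$ factors through $V/W=F_0^*$, and $f$ is symmetric. So each term on the right has strength at most $S(f|_{F_0})$. Multiplication $V^{\otimes d}\to S^dV$ does not increase strength, and it sends the left-hand side to $d!\,(q-q')$. Hence $S(q-q')=O(\eps M)$. As $\eps M=n^{d-11/10}$, this proves the first statement. The second follows from $S(q)\leq\dim W+S(q-q')$ and Example~\ref{ex:Few}.
\end{proof}

\section{Proof for alternating tensors}\label{sec:Alt}

The proof of Proposition~\ref{prop:Main} uses symmetric powers in only three ways: through the formulas \eqref{eq:Functor}--\eqref{eq:D2} and the bound on $\dim P_J$, through the fact that the space in (Z3) is spanned by products $u_1\cdots u_d$ with $u_1\in\pi U_1$, and through the dimension counts \eqref{eq:Upper} and~\eqref{eq:Lower}. We check these for $q\in\Wedge^dV$.

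\subsection{Derivative}
Put $\rho_U(\phi):=(\Wedge^d\phi)q$. Let $f$ be the image of $q$ under the linear map that sends $v_1\wedge\cdots\wedge v_d$ to the multilinear form $\det(y_i(v_j))_{i,j}$. Define
\[ P_J:=\Big(\bigwedge_{j\notin J}u_j\Big)\wedge\Wedge^{|J|}U, \]
which has dimension at most $(\dim U)^{|J|}$. Formula \eqref{eq:Functor} holds by functoriality. For $q=v_1\wedge\cdots\wedge v_d$ we have
\[ D_{\phi_y}\sigma=\sum_i\phi_y(v_1)\wedge\cdots\wedge\sigma(v_i)\wedge\cdots\wedge\phi_y(v_d). \]
This gives \eqref{eq:D1} and~\eqref{eq:D2}, with $u_1\wedge\cdots\wedge u_d$ in place of $u_1\cdots u_d$.

\subsection{Induction}
In (Z3) we use the space $\pi U_1\wedge\Wedge^{d-1}\ol U$. It is spanned by the products $u_1\wedge\cdots\wedge u_d$ with $u_1\in\pi U_1$, and it is the kernel of $\Wedge^d\ol U\to\Wedge^d(\ol U/\pi U_1)$. Since $\dim\Wedge^d\CC^a=a^d/d!+O(M)$ for $a\leq2n$, the estimates \eqref{eq:Upper} and~\eqref{eq:Lower} hold with $\gamma=1/d!$. Hence Propositions~\ref{prop:Rigid} and~\ref{prop:Main} hold as stated.

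\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:Alt}]
Argue as in \ref{ssec:Conclusion}. Permuting the factors changes $f$ only by a sign, and the projection $V^{\otimes d}\to\Wedge^dV$ sends $f$ to $d!\,q$ and does not increase strength. This gives $W$ and $q'$. For the lower bound, the proof of Lemma~\ref{lm:General} and Example~\ref{ex:Few} apply with $\Wedge^d$ in place of $S^d$.
\end{proof}

\section{Proof for ordinary tensors}\label{sec:Tensor}

Let $q\in V_1\otimes\cdots\otimes V_d$ over $\CC$, and put $f:=q$ and $\gamma:=1$. The new feature is that we apply Proposition~\ref{prop:Rigid} once for each tensor factor.

\subsection{Derivative}
Put $E:=E_1\oplus\cdots\oplus E_d$. An element $\phi\in E\otimes U$ is then a tuple of maps $\phi_i:V_i\to U$, and we define
\[ \rho_U(\phi):=(\phi_1\otimes\cdots\otimes\phi_d)q\in U^{\otimes d}. \]
As before, we assume that $\rho_{\CC^n}$ is not dominant. Formula \eqref{eq:Functor} now holds for $d$-tuples of linear maps, one for each factor.

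We define $\phi_y$ for $y\in E^d$ as in \ref{ssec:Derivative}, but we restrict every power series in $y$ to $E_1\times\cdots\times E_d\subseteq E^d$ before taking its $J$-component. Let $P_J\subseteq U^{\otimes d}$ be the tensor product with factor $U$ in the positions $j\in J$ and $\CC u_j$ in the positions $j\notin J$. Then \eqref{eq:D1} holds, and so does \eqref{eq:D2} for $s\in E_1$, with $u_1\otimes\cdots\otimes u_d$ in place of $u_1\cdots u_d$. Again it suffices to check this for $q=v_1\otimes\cdots\otimes v_d$.

\subsection{Rigidity}
In (Z1) we require stability under $d$-tuples of the endomorphisms described there. In (Z3) we require that $D_{\pi\phi}(E\otimes\pi U_1)$ contain none of the spaces
\begin{equation}\label{eq:Slots}
\ol U^{\otimes(i-1)}\otimes\pi U_1\otimes\ol U^{\otimes(d-i)},\qquad i=1,\ldots,d.
\end{equation}
For a subspace $F_i\subseteq E_i$, let $f(F_i)\subseteq V_{[d]\setminus\{i\}}$ be obtained by substituting its elements for $y_i$.

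\begin{lm}\label{lm:RigidTensor}
Under these hypotheses, Proposition~\ref{prop:Rigid} holds with a subspace of the form $F=F_1\oplus\cdots\oplus F_d$, where $F_i\subseteq E_i$, and with \textup{(b)} replaced by $\hgt f(F_i)\leq CR$ for all $i$.
\end{lm}

\begin{proof}
Carry out \ref{ssec:Projecting} using the space \eqref{eq:Slots} with $i=1$. In Lemmas~\ref{lm:Expand} and~\ref{lm:Compatible}, make the substitution involving $\tau u_1$ in the first tensor factor only, and take $\tau=0$ in the other factors. These lemmas then hold with $x_b$ and $s_b$ replaced by their $E_1$-components, both in the congruence and in the definition of $\cW_x$. In the proof of Proposition~\ref{prop:Rigid} we impose the equations $L_w$ on the $E_1$-components of the $x_b$.

The outcome is an irreducible closed subcone of $\cC$ of codimension $O(t\eps^3M)$ and a subspace $F_1\subseteq E_1$ with $\hgt f(F_1)=O(R)$. For $x$ in the subcone, the image of $\Sigma(\phi,x)$ in $(E_1/F_1)^t$ has dimension $O(t\eps M)$.

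By symmetry, the same statement holds for every factor. Take $\phi\in Z'$ general for all $d$ statements. Apply them in turn, each to the cone produced by the previous one, and add up the estimates.
\end{proof}

\subsection{Induction}
Let $m_i$ be the least codimension of a subspace $F_i\subseteq E_i$ with $\hgt f(F_i)\leq CR$. Run the argument of \ref{ssec:Induction} with $m:=m_1+\cdots+m_d$, with $\nu^d$ in place of $\dim S^d\CC^\nu$, and with Lemma~\ref{lm:RigidTensor} in place of Proposition~\ref{prop:Rigid}.

The set $\Omega_a$ is preserved by the product of $d$ copies of the stabiliser of $U_{>a}$, which gives (Z1). For $a=0$, each space in \eqref{eq:Slots} is all of $\ol U^{\otimes d}$, so (Z3) follows from non-dominance. For $a\geq t_0$, each has dimension at least $(\nu-a-2t)(\nu-2t)^{d-1}$, so (Z3) follows from \eqref{eq:Upper} and~\eqref{eq:Lower} with $\gamma=1$. The rest is unchanged, and we obtain
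\[ m_1+\cdots+m_d\leq M+O(\eps M). \]

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:Tensor}]
Reduce to $K\subseteq\CC$ as in \ref{ssec:Conclusion}, and apply Lemma~\ref{lm:Descent} in each factor. This gives subspaces $W_i\subseteq V_i$ over $K$, with $\sum_i\dim W_i\leq M+O(\eps M)$, such that for each $i$ the image of $q$ in $(V_i/W_i)\otimes V_{[d]\setminus\{i\}}$ has strength $O(\eps M)$. Choose projections $p_i:V_i\to W_i$ and put $q':=(p_1\otimes\cdots\otimes p_d)q$. The telescoping sum from \ref{ssec:Conclusion} shows that $S(q-q')=O(\eps M)$. Since $S(q')\leq\min_i\dim W_i$, we get $S(q)\leq M/d+O(\eps M)$.

For the lower bound, repeat the proof of Lemma~\ref{lm:General} with one subspace of dimension $m-l$ in each factor. It gives a tensor in $(K^m)^{\otimes d}$ of strength at least $m-O(\sqrt m)$. If $m$ is the largest integer with $dmn<n^d$, then the specialisations of this tensor are not dense in $(K^n)^{\otimes d}$. As in Example~\ref{ex:Few}, it follows that $N(T^d,n)\geq n^{d-1}/d-O(n^{d-2})$.
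\end{proof}

\end{document}
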